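\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
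\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\tp}[1]{{}^t\!#1}
\newcommand{\sg}[1]{{}^{\sigma}\!#1}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}

\begin{document}
\title[Fields generated by special $L$-values]{The fields generated by special $L$-values of Siegel-Jacobi modular forms and their Artin twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

We determine the exact number field generated by a single normalized critical value of the standard $L$-function of a Siegel-Jacobi cusp form, for all but finitely many twists in a cyclotomic tower. The $L$-function may carry a non-abelian Artin twist, and we prove algebraicity and a reciprocity law in this generality. The proofs combine the doubling method, potential automorphy and a rigidity property of Euler products.

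\section{Introduction}

Let $f$ be a cuspidal Siegel-Jacobi eigenform of degree $n$ and weight $k=(k_v)$ over a totally real field $F$. Suppose that its index $S$ has size $l$ and that its Fourier coefficients are algebraic. The standard $L$-function of $f$ goes back to Shintani, Murase and Arakawa, and its analytic theory for general level is due to Bouganis and Marzec \cite{BM1}. In \cite{BM2} they proved that certain critical values of its twists by Hecke characters are algebraic multiples of $\pi^e\langle f,f\rangle$. They assume either $k_v>2n+l+1$ together with a cuspidality hypothesis, called Property A, or $F=\Q$ and $k>6n+2l+1$. There are further conditions on the index, the parities of the $k_v$, the critical point and the class number.

Their theorem leaves open which algebraic numbers occur, and whether the twist has to be abelian. We address both questions. Write $\LL(s,f,\rho)$ for the standard $L$-function twisted by an Artin representation $\rho$ of dimension $r$, with centre $s=1/2$. To simplify the statements, suppose for the moment that $f$ is tempered. Let $m\in\Z+l/2$ satisfy
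\[
1\le m\le \min_v k_v-n-l/2,
\]
and let all complex conjugations act in $\rho$ by $(-1)^{m+n+l/2}$. Theorem \ref{thm:alg} states that
\[
\frac{\LL(m,f,\rho)}{(\pi^{e(m)}\langle f,f\rangle)^{r}}\in\Qb^\times
\]
for an explicit $e(m)$. It also treats the point $1-m$ and gives a reciprocity law in $\rho$. None of the hypotheses listed above is needed. For even $l$ this covers every critical value of every Artin twist.

Our main result, Theorem \ref{thm:field}, then identifies the field of the value. Let $m>1$, and let $\chi$ run over the Dirichlet characters of odd order which are unramified outside a fixed finite set of good primes. Let $A(\chi)$ be the above quotient for $\rho\otimes\chi$, divided by the appropriate power of the Gauss sum of $\chi$. Then, with finitely many exceptions,
\[
\Q(A(\chi))=\Q\bigl(A(1),\ \text{the Dirichlet coefficients of }\LL(s+m,f,\rho),\ \text{the values of }\chi\bigr).
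\]
A reciprocity law gives only the inclusion from left to right. The other inclusion shows that this upper bound is attained. For instance, if $F=\Q$ and $\rho$ is trivial, one special value generates a field containing the Hecke eigenvalues of $f$.

The proof has three parts. The theta decomposition and the doubling method link one abelian twist to $\langle f,f\rangle$. Next we compare twists with each other, by transferring $f$ to a general linear group, passing to totally real extensions and using Brauer induction in degree zero. Periods over the extensions cancel in this comparison. Finally, an automorphism which fixes $A(\chi)$ yields an identity between two Euler products along a whole Galois orbit of characters. Purity of the Satake parameters forces the automorphism to act trivially or as complex conjugation, and the variation of Gauss sums excludes the latter.

Let us place this among earlier work. For Siegel modular forms and abelian twists, algebraicity is proved in Shimura's book \cite{Sh00}. Reciprocity laws can be found in \cite{HPSS} and, over totally real fields, in the recent paper of Horinaga and Kakuhama \cite{HK}; see Mercuri \cite{Me} for half-integral weight. Section \ref{sec:doubling} follows this well-established method, due to Garrett, B\"ocherer, Harris, Piatetski-Shapiro and Rallis, and Shimura, and only adapts it to our needs. For representations of symplectic type we use the theorem of Grobner and Raghuram \cite{GR}, extended in \cite{JLST}. Brauer induction was applied to special values by Coates and Lichtenbaum \cite{CL}, and was combined with potential automorphy by Virdol \cite{Vi} for Hilbert modular forms and by Barrera Salazar and Guerberoff \cite{BG} for unitary groups. Generation of fields by twisted $L$-values of elliptic modular forms, by means of averages over Galois orbits, was studied by Luo and Ramakrishnan \cite{LR}, H.-S.~Sun \cite{HS}, and Blomer, Burungale, Michel and Min \cite{BBMM}. Those papers deal with the central point in degree two, whereas we work in any degree but to the right of the centre.

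The results have the following limits. Non-abelian twists are not treated at the centre, nor, for non-tempered $f$, in an explicit interval around it. For odd $l$, representations $\rho$ with other signs at infinity also have critical values, and we do not treat them. In one case the reciprocity law is proved only up to sign, but this does not affect Theorem \ref{thm:field}. That theorem is proved only at points of absolute convergence. Finally, we use Arthur's classification \cite{Ar} as published, and so depend on the stabilization of the twisted trace formula on which it rests.

\section{Preliminaries}

Let $F$ be a totally real field of degree $d$, with ring of integers $\fo$, different $\mathfrak d$ and set of real embeddings $\ba$. By a \emph{character} of $F$ we mean a Hecke character of finite order, identified with an Artin representation of dimension one. An Artin representation has \emph{sign} $\epsilon\in\{\pm1\}$ if every complex conjugation acts as the scalar $\epsilon$. We write $x\sim y$ if $x/y\in\Qb^\times$. For $x\in M_n(\C)^\ba$ we put $\be(x)=\exp(2\pi i\sum_v\tr x_v)$.

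For $\sigma\in\Aut(\C)$ define $u_\sigma\in\widehat\Z^\times$ by $\sigma(\zeta)=\zeta^{u_\sigma}$ for roots of unity $\zeta$. Let $\fg(\chi)$ be the Gauss sum of the primitive Dirichlet character given by $p\mapsto\chi(p\fo)$. Viewing $u_\sigma$ as an idele, we have
\begin{equation}\label{eq:gauss}
\sigma(\fg(\chi))=\sg\chi(u_\sigma)\,\fg(\sg\chi).
\end{equation}
The usual Gauss sum over $F$ obeys the same rule. We call an expression \emph{equivariant} if applying any $\sigma$ to it has the same effect as conjugating its arguments by $\sigma$. For example, $\fg(\chi\chi')/\fg(\chi)\fg(\chi')$ is equivariant. If $t\ge1$ and $\chi$ has sign $(-1)^t$, then by the theorem of Siegel and Klingen \cite[Proposition 3.1]{Sh78},
\begin{equation}\label{eq:SK}
\frac{L(t,\chi)}{\fg(\chi)(2\pi i)^{td}N(\mathfrak d)^{1/2}}\quad\text{is algebraic, non-zero and equivariant.}
\end{equation}
This remains true if finitely many Euler factors are removed.

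\subsection{Siegel modular forms}
Put $G=\Sp_n\subset\GL_{2n}$ and $\mm(a)=\diag[a,\tp a^{-1}]$. A weight is a family $\lambda=(\lambda_{v,1}\ge\dots\ge\lambda_{v,n})_{v\in\ba}$ with entries in $\Z+\delta/2$, where $\delta\in\{0,1\}$. For $\delta=1$ only scalar weights will occur. Let $M_\lambda\supset S_\lambda$ be the spaces of holomorphic modular forms and cusp forms of weight $\lambda$ and arbitrary congruence level. Their elements take values in $V=\bigotimes_vV_v$, where $V_v$ has highest weight $\lambda_v$ and carries a fixed $\Q$-structure. The group $G(\A_f)$ acts on these spaces, through its metaplectic cover if $\delta=1$. We write $M_\lambda(\fc)$ and $S_\lambda(\fc)$ for the forms of principal level $\fc$, where the ideal $\fc$ is always taken sufficiently divisible. Petersson products are divided by the volume of the fundamental domain.

We use two facts from \cite[Section 10]{Sh00}; for the second see also \cite[Section 3]{HK}. First, $M_\lambda(\fc)$ and $S_\lambda(\fc)$ are spanned by forms with algebraic Fourier coefficients, and the group action preserves algebraicity. Second, if $\delta=0$, applying $\sigma$ to the Fourier coefficients of $g\in M_\lambda$ gives a form $\sg g$, whose weight is $\lambda$ permuted by $v\mapsto\sigma\circ v$. This operation preserves cusp forms, and
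\begin{equation}\label{eq:galois}
{}^\sigma(xg)=x^{(\sigma)}\cdot\sg g,\qquad x^{(\sigma)}=\diag[u_\sigma1_n,1_n]\,x\,\diag[u_\sigma1_n,1_n]^{-1}
\end{equation}
for $x\in G(\A_f)$.

\subsection{Siegel-Jacobi modular forms}
Let $S\in Sym_l(F)$ be totally positive, let $k\in\Z^\ba$, and put $S[x]=\tp xSx$. The Jacobi group $\mathbf G=H^{n,l}\rtimes G$ acts on functions on $(\HH_n\times M_{l,n}(\C))^\ba$ by
\begin{align*}
(f|\alpha)(\tau,w)&=\prod_v\det(c\tau+d)_v^{-k_v}\,\be(-S[w](c\tau+d)^{-1}c)\,f(\alpha\tau,w(c\tau+d)^{-1}),\\
(f|h)(\tau,w)&=\be(Sh_3+2\,\tp h_1Sw+S[h_1]\tau)\,f(\tau,w+h_1\tau+h_2).
\end{align*}
Here $\alpha\in G(F)$ has lower blocks $c,d$, and $h=(h_1,h_2,h_3)\in H^{n,l}(F)$. The space $S^n_{k,S}$ of cusp forms consists of the holomorphic functions $f$, invariant under a congruence subgroup, such that every $f|\alpha$ has an expansion
\[
\sum_{t,x}c(t,x)\,\be(t\tau+2\,\tp xSw)
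\]
supported on the pairs for which $t-S[x]$ is totally positive. As in \cite{BM2}, $\langle f,f\rangle$ is the mean value of
\[
|f|^2\prod_v\det(\Im\,\tau_v)^{k_v}\exp\bigl(-4\pi\,\tr(S_v[\Im\, w_v]\,\Im(\tau_v)^{-1})\bigr)
\]
over a fundamental domain. We set
\[
\kappa_v=k_v-l/2,\qquad \kappa_0=\min_v\kappa_v,\qquad \delta\equiv l\pmod 2.
\]

For a Schwartz function $\phi$ on $M_{l,n}(\A_f)$ let
\[
\vartheta_\phi(\tau,w)=\sum_{x\in M_{l,n}(F)}\phi(x)\,\be(S[x]\tau+2\,\tp xSw).
\]
The transformation formula for theta series says that $\phi\mapsto\vartheta_\phi$ intertwines the Schr\"odinger-Weil representation $\omega_S$ with the action of weight $l/2$ and index $S$. The following form of the classical theta decomposition shows that Property A always holds.

\begin{lem}\label{lem:theta}
Every $f\in S^n_{k,S}$ is a finite sum $\sum_ig_i\vartheta_{\phi_i}$, where $g_i\in S_\kappa$ and the $\phi_i$ are the characteristic functions of distinct cosets of a lattice. If $f$ has algebraic Fourier coefficients, then so do the $g_i$. Moreover $\langle f,f\rangle=c\sum_i\langle g_i,g_i\rangle$ with $c\in\Qb^\times$.
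\end{lem}

\begin{proof}
Write $f=\sum_xf_x(\tau)\,\be(S[x]\tau+2\,\tp xSw)$, where $f_x=\sum_tc(t,x)\be((t-S[x])\tau)$. The index $x$ runs over a lattice. Invariance under $(h_1,0,0)$, for $h_1$ in a sublattice $L$, gives $f_{x+h_1}=f_x$. This is the decomposition, and the statement about coefficients is clear.

For $\alpha\in G(F)$ we have $f|\alpha=\sum_i(g_i|_\kappa\alpha)\vartheta_{\phi_i'}$ with $\phi_i'=\omega_S(\alpha)^{-1}\phi_i$. The $\phi_i'$ are linearly independent. Hence each $g_i|_\kappa\alpha$ is a linear combination, with constant coefficients, of the functions $(f|\alpha)_x$, and so its Fourier expansion is supported on totally positive matrices. If $\alpha$ lies in a sufficiently small congruence subgroup, then $\phi_i'=\phi_i$ and $g_i|_\kappa\alpha=g_i$. Thus $g_i\in S_\kappa$.

To compute the norm, put $w=w_1\tau+w_2$ with $w_1,w_2$ real. Integration over $w_2$ separates the terms with different $x$. Integration over $w_1$ then unfolds to
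\[
\prod_v\int_{M_{l,n}(\R)}e^{-4\pi\tr(S_v[w_1]\Im\,\tau_v)}dw_1=\prod_v\det(4S_v)^{-n/2}\det(\Im\,\tau_v)^{-l/2}.
\]
The formula follows, since the covolume of $L$ is algebraic.
\end{proof}

\section{The standard $L$-function and its Artin twists}

\subsection{The $L$-function}
Let $0\ne f\in S^n_{k,S}$. Let $\Sigma$ be a finite set of primes containing the divisors of $2\mathfrak d$, such that for $\fp\notin\Sigma$ we have $S\in\GL_l(\fo_\fp)$ and $f$ is fixed by $\mathbf G(\fo_\fp)$. \emph{Unless we say otherwise, Euler products omit the primes in $\Sigma$}, or the primes above them in an extension field.

Fix $\fp\notin\Sigma$, of norm $q$. For a non-singular $a\in M_n(\fo_\fp)$ let $\mathbf T_a$ be the operator of the double coset $\mathbf G(\fo_\fp)\mm(a)\mathbf G(\fo_\fp)$. As in \cite{BM1}, let $\mathbf T(\fp^j)$ be the sum of the distinct $\mathbf T_a$ with $|\det a|=q^{-j}$. We assume that $f$ is an \emph{eigenform}, that is, $\mathbf T(\fp^j)f=a_f(\fp^j)f$ for all $\fp\notin\Sigma$ and all $j$.

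For a lift $\tilde\mm$ of $\mm(a)$ to the metaplectic group,
\[
\omega_S(\tilde\mm)\phi(x)=\gamma_S(\tilde\mm)|\det a|^{l/2}\phi(xa),
\]
where $\gamma_S$ is given by a Weil index. Write $\gamma$ for $\gamma_S$ when $S=(1)$. In terms of Hilbert symbols, $\gamma^2=(-1,\det a)$ and $\gamma_S=\gamma^l\cdot(\det S,\det a)$. Therefore $\gamma_S=\xi(\det a)\gamma^{-\delta}$, where $\xi$ is the character of
\[
F\Bigl(\sqrt{(-1)^{(l+\delta)/2}\det S}\Bigr)\Big/F.
\]
Let $\deg a$ be the number of cosets in $G(\fo_\fp)\mm(a)G(\fo_\fp)$. On Siegel modular forms we have the usual self-adjoint operators
\[
T_ag=(\deg a)\,\gamma(\tilde\mm)^{-\delta}\int_{G(\fo_\fp)}y\tilde\mm g\,dy,
\]
and their sums $T(\fp^j)$. If $g$ has Satake parameter $A_\fp(g)\in\GL_{2n+1-\delta}(\C)$, then by \cite[Sections 19--21]{Sh00} its eigenvalues satisfy
\begin{equation}\label{eq:siegel-euler}
\sum_{j\ge0}T(\fp^j)(q^{-n}X)^j=\frac{b_\fp(X)}{\det(1-A_\fp(g)X)},
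\end{equation}
where $b_\fp(X)=(1-q^{-n}X)^{1-\delta}\prod_{i=1}^n(1-q^{2i-2n-\delta}X^2)$.

\begin{lem}\label{lem:hecke}
The non-zero $g_i$ in Lemma \ref{lem:theta} can be taken to be eigenforms with the same Satake parameters. With $A_\fp=\xi(\fp)A_\fp(g_i)$ we have
\begin{equation}\label{eq:jacobi-euler}
\sum_{j\ge0}a_f(\fp^j)(q^{-n-l/2}X)^j=\frac{b_\fp(\xi(\fp)X)}{\det(1-A_\fp X)}.
\end{equation}
\end{lem}

\begin{proof}
We may choose the lattice so that, at each $\fp\notin\Sigma$, the component of $\phi_i$ is the characteristic function $\phi_0$ of $M_{l,n}(\fo_\fp)$. Then $g_i$ is fixed by $G(\fo_\fp)$. The double coset defining $\mathbf T_a$ contains $|\det a|^{-l}\deg a$ cosets. Averaging over $H^{n,l}(\fo_\fp)$ is the orthogonal projection onto $\C\phi_0$, so it sends $\omega_S(\tilde\mm)\phi_0$ to $\gamma_S(\tilde\mm)|\det a|^{l/2}\phi_0$. Averaging next over $G(\fo_\fp)$, we get
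\[
\mathbf T_a(g_i\vartheta_{\phi_i})=\xi(\det a)|\det a|^{-l/2}(T_ag_i)\vartheta_{\phi_i}.
\]
Now use \eqref{eq:siegel-euler} and the independence of the $\phi_i$.
\end{proof}

For an Artin representation $\rho$ unramified outside $\Sigma$ we define
\[
\LL(s,f,\rho)=\prod_{\fp\notin\Sigma}\det\bigl(1-q^{-s}A_\fp\otimes\rho(\mathrm{Frob}_\fp)\bigr)^{-1}.
\]
We write $\LL(s,\sg f,\rho)$ for the product formed in the same way from the numbers $\sigma(a_f(\fp^j))$.

For a character $\chi$, equation \eqref{eq:jacobi-euler} shows that $\LL(2s-n-l/2,f,\chi)$ is the Dirichlet series $D(2s,f,\chi)$ of \cite{BM2} times the normalizing factor of their Eisenstein series. Up to finitely many Euler factors, this is their function $\boldsymbol\Lambda(s,f,\chi)$. For even $l$, that function is also displayed in \cite{BM2} as a product of degree $2n$ times $L(2s-l/2,\chi\xi)$; by \eqref{eq:jacobi-euler}, the argument of the last factor should be $2s-n-l/2$. We follow the description by the Dirichlet series, which is the one that matches their power of $\pi$.

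\subsection{Transfer to general linear groups}
Call a self-dual cuspidal automorphic representation $\Pi$ of $\GL_N$ over a totally real field \emph{regular} if its infinitesimal character at each real place consists of $N$ distinct elements of $\Z+s_\Pi$, for a fixed $s_\Pi\in\{0,1/2\}$. Then $\Pi$ or $\Pi|\cdot|^{1/2}$ is regular algebraic, and the following facts are known.
\begin{enumerate}
\item[(R1)] The parameter of $\Pi_v$, for $v\in\ba$, is the sum of the $\Ind_{W_\C}^{W_\R}(z/\bar z)^{x_{v,j}}$, with $x_{v,1}>\dots>x_{v,[N/2]}>0$, and of a sign character if $N$ is odd. For each $\sigma$ there is a regular $\sg\Pi$ such that the Satake parameters of $\sg\Pi|\cdot|^{s_\Pi}$ are the conjugates of those of $\Pi|\cdot|^{s_\Pi}$. There are finitely many such conjugates, and their infinitesimal characters are those of $\Pi$ with the places permuted \cite[Lemme 4.9, Th\'eor\`eme 3.13]{Cl}.
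\item[(R2)] For each isomorphism $\Qb_\ell\cong\C$ there is a semisimple Galois representation $W_\Pi$ which corresponds to $\Pi|\cdot|^{s_\Pi}$ at all finite places not above $\ell$. Its Hodge-Tate weights are given by the infinitesimal characters. These representations form a pure, regular, totally odd, polarized compatible system, and $\Pi$ is tempered \cite[Theorem 2.1.1]{BLGGT}.
\item[(R3)] $\Pi$ is of orthogonal type if $s_\Pi=0$ and of symplectic type otherwise. Indeed, its real parameters have only this type, and the global type is inherited by the local parameters \cite[Theorems 1.4.1, 1.4.2, 1.5.3]{Ar}.
\end{enumerate}

Suppose that $\kappa_0>n$. By Arthur \cite[Theorem 1.5.2]{Ar} for even $l$, and Gan and Ichino \cite[Theorem 1.1]{GI} for odd $l$, the forms $g_i$ have a discrete Arthur parameter. After twisting by $\xi$, we obtain self-dual cuspidal representations $\Pi_i$ of $\GL_{N_i}$ and integers $d_i\ge1$ such that
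\begin{equation}\label{eq:transfer}
\LL(s,f,\rho)=\prod_i\prod_{j\in J_i}L(s+j,\Pi_i\otimes\rho),\qquad J_i=\Bigl\{\frac{1-d_i}2,\frac{3-d_i}2,\dots,\frac{d_i-1}2\Bigr\}.
\end{equation}
We enlarge $\Sigma$ so that this holds factor by factor and the $\Pi_i$ are unramified outside $\Sigma$. The members of a real Arthur packet have the infinitesimal character of the parameter. For odd $l$ this is applied to the theta lift in the stable range by which \cite{GI} define the parameter, together with \cite{Pr}. Hence the infinitesimal characters of the $\Pi_{i,v}$, shifted by the elements of $J_i$, together form the list of distinct numbers
\begin{equation}\label{eq:infchar}
\pm(\kappa_v-1),\ \dots,\ \pm(\kappa_v-n),\quad\text{and also $0$ if $l$ is even.}
\end{equation}
In particular each $\Pi_i$ is regular, and $s_{\Pi_i}\equiv j+l/2\pmod \Z$ for $j\in J_i$. It follows that \eqref{eq:transfer} also holds for $\sg f$ and the $\sg\Pi_i$.

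Put $\theta=\max_i(d_i-1)/2$. By (R2), the largest absolute value of an eigenvalue of $A_\fp$ is $q^\theta$, for $f$ and for every $\sg f$. Thus $\theta=0$ means that $f$ is tempered. If $\kappa_0>n+1$, then \eqref{eq:infchar} forces $d_i=1$ whenever $N_i=1$, and so $\theta\le(n-1)/2$.

We can now state the algebraicity theorem. Put
\[
e(t)=n\sum_{v\in\ba}(\kappa_v+t)+(1-\delta)\,d\max(t,0).
\]

\begin{thm}\label{thm:alg}
Let $0\ne f\in S^n_{k,S}$ be an eigenform with algebraic Fourier coefficients. Let $m\in\Z+l/2$ satisfy $1+\theta\le m\le\kappa_0-n$, and let $\rho$ be an Artin representation of dimension $r$ and sign $(-1)^{m+n+l/2}$.
\begin{enumerate}
\item[(a)] The function $\LL(s,f,\rho)$ is meromorphic on $\C$, and
\[
\frac{\LL(m,f,\rho)}{(\pi^{e(m)}\langle f,f\rangle)^r}\in\Qb^\times,\qquad
\frac{\LL(1-m,f,\rho)}{(\pi^{e(1-m)}\langle f,f\rangle)^r}\in\Qb.
\]
\item[(b)] Let $\rho'$ have the same dimension and sign as $\rho$, and put
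\[
R(f,\rho,\rho')=\frac{\LL(m,f,\rho)}{\fg(\det\rho/\det\rho')^{\,n+1-\delta}\,\LL(m,f,\rho')}.
\]
Then $\sigma(R(f,\rho,\rho'))=\pm R(\sg f,\sg\rho,\sg\rho')$ for all $\sigma\in\Aut(\C)$. The sign is $+$ in each of the following cases:
\begin{enumerate}
\item[(i)] $d$ is even;
\item[(ii)] no $\Pi_i$ is orthogonal of even rank, for example if the transfer of $f$ is cuspidal;
\item[(iii)] $\rho=\rho'\otimes\chi$ with $\chi$ of odd order.
\end{enumerate}
\end{enumerate}
\end{thm}

The proof is completed in Section \ref{sec:brauer}.

\begin{rem}
The integer called $\sigma$ in \cite{BM2} is $m+n+l/2$ or $1-m+n+l/2$. If $n\ge2$, the hypotheses of either main theorem there imply $m>n-1/n\ge1+\theta$. If $n=1$ they imply $\theta=0$. So Theorem \ref{thm:alg} covers all points treated in \cite{BM2}, except for the centre when $n=1$. That point is covered by Proposition \ref{prop:doubling}(a) below.
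\end{rem}

\section{The doubling method and abelian twists}\label{sec:doubling}

Let $\lambda$ be a weight and put $\lambda_0=\min_v\lambda_{v,n}$. Let $\fc$ have $\Sigma$ as its set of prime divisors. Let $0\neq\VV\subset S_\lambda(\fc)$ be a full eigenspace of the $T(\fp^j)$, with Satake parameters $A_\fp(\VV)$ and twisted standard $L$-functions $L(s,\VV,\chi)$.

\begin{prop}\label{prop:doubling}
Assume that for some $\fp\notin\Sigma$ all eigenvalues of $A_\fp(\VV)$ have absolute value less than $q^{\lambda_0-n}$. Let $t\in\Z+\delta/2$ with $0<t\le\lambda_0-n$. Let $\chi,\chi'$ be characters of sign $(-1)^{t+n-\delta/2}$ whose conductors divide $\fc$. If $F=\Q$, assume that their squares are non-trivial.
\begin{enumerate}
\item[(a)] If $\lambda$ is the scalar weight $\kappa$ and $0\ne g\in\VV$ has algebraic coefficients, then $L(t,\VV,\chi)\in\pi^{e(t)}\langle g,g\rangle\Qb$.
\item[(b)] If $\delta=0$ and $L(t,\VV,\chi')\ne0$, then
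$\dfrac{L(t,\VV,\chi)}{\fg(\chi/\chi')^{n+1}L(t,\VV,\chi')}$ is equivariant.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the projection onto $\VV$.}
A form which is not cuspidal has a non-zero constant term along the parabolic subgroup with Levi factor $\GL_1\times\Sp_{n-1}$. At a real place, $\GL_1$ acts on this constant term through weights of $V_v$, and these are at least $\lambda_0$. So the Hecke characters of $\GL_1$ which occur have absolute value $|\cdot|^c$ with $c\ge\lambda_0$. The square root of the modulus character is $|\cdot|^n$. Hence every system of eigenvalues in $M_\lambda(\fc)/S_\lambda(\fc)$ has a Satake eigenvalue of absolute value at least $q^{\lambda_0-n}$.

It follows that $\VV$ is a full generalized eigenspace of $M_\lambda(\fc)$. The corresponding projection $P_\VV$ is a polynomial in Hecke operators. It therefore preserves algebraicity, and for $\delta=0$ it commutes with $\sigma$ by \eqref{eq:galois}. By self-adjointness its kernel is orthogonal to $\VV$.

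\emph{Step 2: the Eisenstein series.}
Put $\mu=t+n$, and let $P$ be the Siegel parabolic subgroup of $\Sp_{2n}$. Consider the section $\Phi_s=\otimes\Phi_{v,s}$ which transforms on the left under $p\in P$ by
\[
\gamma(p)^\delta\chi(\det a_p)|\det a_p|^{\mu+s},
\]
where $a_p$ is the upper left block. It has weight $\mu$ at the real places and is spherical outside $\Sigma$. At $v\in\Sigma$ it is supported on $P\overline N(\fc)$ and equals $1$ on $\overline N(\fc)$, the lower unipotent matrices congruent to $1$ modulo $\fc$. Let $E_\chi(Z,s)$ be the associated Eisenstein series on $\HH_{2n}^\ba$.

We have $\mu\ge(2n+1)/2$, and $F\ne\Q$ or $\chi^2\ne1$. Under these conditions Shimura proved that $E_\chi(Z,s)$ is finite at $s=0$ and that $E_\chi=E_\chi(Z,0)$ is a holomorphic modular form with algebraic coefficients \cite[Theorem 17.7]{Sh00}. For $\delta=0$ one also has ${}^\sigma E_\chi=E_{\sg\chi}$ \cite[Theorem 7.1]{Sh83}.

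By Ibukiyama \cite{Ib}, since $n\le\mu\le\lambda_{v,n}$, there is a non-zero polynomial $Q_v$ on $Sym_{2n}$ with values in $V_v\otimes V_v$ which has the following property. The operator $\DD_v$ which applies $Q_v((2\pi i)^{-1}\partial_Z)$ and then restricts to $\HH_n\times\HH_n$ intertwines weight $\mu$ with weight $\lambda_v$ in each variable. The polynomial $Q_v$ is homogeneous of degree $\sum_j(\lambda_{v,j}-\mu)$. It is defined by rational linear conditions, so we take it with rational coefficients and depending only on $\lambda_v$ and $\mu$. Then $\DD=\otimes_v\DD_v$ preserves algebraicity and commutes with $\sigma$.

In blocks of size $n$, put
\[
\eta=\begin{pmatrix}0&0&-1&0\\0&1&0&0\\1&1&0&0\\0&0&-1&1\end{pmatrix},\qquad
\EE_\chi=\DD(\eta_\Sigma^{-1}E_\chi)\in M_\lambda(\fc)\otimes M_\lambda(\fc),
\]
where $\eta_\Sigma$ is $\eta$ at the places in $\Sigma$ and $1$ elsewhere. The form $\EE_\chi$ has algebraic coefficients. Direct multiplication gives $\eta^{(\sigma)}=\mm(\diag[u_\sigma1_n,1_n])\,\eta$. At the places in $\Sigma$, the first factor acts on $E_\chi$ by $\chi(u_\sigma)^n$. So for $\delta=0$, equations \eqref{eq:gauss} and \eqref{eq:galois} give
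\begin{equation}\label{eq:Eequiv}
{}^\sigma\bigl(\fg(\chi)^n\EE_\chi\bigr)=\fg(\sg\chi)^n\EE_{\sg\chi}.
\end{equation}

\emph{Step 3: unfolding.}
Let $\iota:G\times G\to\Sp_{2n}$ be the standard embedding, and let $x\mapsto x^\natural$ be conjugation by $\diag[1_n,-1_n]$. The lower half of $\eta$ spans the graph of an anti-isometry. Thus $P\eta$ lies in the open orbit of $G\times G$, and its stabilizer consists of the pairs $(x^\natural,x)$. At $v\in\Sigma$ the translated section is supported in this orbit. Hence for large $\Re(s)$ the pullback of the Eisenstein series is the kernel
\[
\sum_{\alpha\in G(F)}\varphi_s\bigl((y^\natural)^{-1}\alpha x\bigr),
\]
where $\varphi_s(x)$ is the value at $\eta\,\iota(x,1)$ of the translated and differentiated section; compare \cite{GPR}.

At $v\in\Sigma$, the element $\eta\,\iota(x,1)\eta^{-1}$ lies in $P\overline N(\fc)$ exactly when the two graphs are congruent modulo $\fc$, that is, when $x\equiv1$. So $\varphi_{v,s}$ is the characteristic function of the principal congruence subgroup. At $\fp\notin\Sigma$, for integral $a$, the Iwasawa decomposition gives
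\[
\varphi_{\fp,s}(\tilde\mm(a))=\gamma(\tilde\mm(a))^\delta\chi(\det a)|\det a|^{\mu+s}.
\]
The factor $\gamma^\delta$ does not depend on $\chi$ or $s$. It can be read off from the section $x\mapsto\omega_{(1)}(x)\phi_0(0)$, for which $\varphi$ is the spherical matrix coefficient of $\omega_{(1)}$. By \eqref{eq:siegel-euler}, the primes outside $\Sigma$ contribute $L(t+s,\VV,\chi)/B(t+s,\chi)$ to the pairing with $g\in\VV$, where
\[
B(t,\chi)=L(t+n,\chi)^{1-\delta}\prod_{i=1}^nL(2t+2n-2i+\delta,\chi^2).
\]

\emph{Step 4: the real places.}
Put $\KK_s=\DD_v(\det(\Im\,Z)^{s/2}|_\mu\eta)$. Identify $V_v\otimes V_v$ with $\mathrm{End}(V_v)$ by means of the inner product. Then $\KK_s(\tau_1,-\bar\tau_2)$ is a $G(\R)$-invariant kernel of weight $\lambda_v$. In the bounded realization, the constants are the only holomorphic functions of their type under the maximal compact subgroup. By Schur's lemma the kernel acts on holomorphic functions by a scalar $c_v(s)$, which can be computed on these constants.

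Let $\Xi(\tau)=\det(\Im\,\tau)^{1/2}|\det((\tau+i)/2)|^{-1}$. The constants have invariant length $O(\Xi^{\lambda_{v,n}})$. A right derivative of a section is again a section, so $\KK_s(\tau,i)$ has invariant length $O(\Xi^{\mu+\Re(s)})$, locally uniformly in $s$. Since $\Xi^b$ is integrable for $b>2n$, the integral for $c_v(s)$ converges and is holomorphic for $\Re(s)>-t$.

We claim that $\KK_0\ne0$. Otherwise $\DD_v(1|_\mu x)=0$ for all $x$ in the open orbit, and by density for all $x\in\Sp_{2n}(\R)$. In particular $\DD_v$ kills $\det(Z+Y)^{-\mu}$ for every real symmetric $Y$. Writing this function as a gamma integral and putting $Z=i1_{2n}$, we get
\[
\int_{h>0}Q_v(h)\det(h)^{\mu-n-1/2}e^{-2\pi\tr h}e^{2\pi i\,\tr hY}dh=0\quad\text{for all }Y.
\]
This forces $Q_v=0$, a contradiction.

As $\KK_0$ is holomorphic and invariant, it is a non-zero multiple of the reproducing kernel of weight $\lambda_v$. Hence $c_v(0)\ne0$. For scalar weight we have $\KK_0=\alpha_v\det((\tau_1+\tau_2)/2i)^{-\kappa_v}$, and $\alpha_v\sim\pi^{-n(\kappa_v-\mu)}$ because $Q_v$ has degree $n(\kappa_v-\mu)$. By Hua's integral formula,
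\[
c_v(0)=\alpha_v\int_{\HH_n}\Xi^{2\kappa_v}\sim\pi^{n(n+1)/2-n(\kappa_v-\mu)}.
\]

\emph{Step 5: conclusion.}
Put $g^c(\tau)=\overline{g(-\bar\tau)}$. Steps 3 and 4, continued to $s=0$, give
\begin{equation}\label{eq:pullback}
(P_\VV\otimes1)\EE_\chi=C\,\frac{L(t,\VV,\chi)}{B(t,\chi)}\sum_gg\otimes g^c.
\end{equation}
Here $g$ runs over an orthonormal basis of $\VV$, and $C\ne0$ does not depend on $\chi$.

For (a), the volume of a fundamental domain is $\sim\pi^{dn(n+1)/2}$, by Siegel's volume formula and \eqref{eq:SK}. So $C\sim\pi^{-n\sum_v(\kappa_v-\mu)}$. Also, by \eqref{eq:SK},
\[
B(t,\chi)\sim\pi^{d(1-\delta)(t+n)+dn(2t+n-1+\delta)}.
\]
Thus $B(t,\chi)/C\sim\pi^{e(t)}$. In a basis of $\VV$ with algebraic coefficients, the tensor $\sum g\otimes g^c$ is given by the inverse of the Gram matrix. The left side of \eqref{eq:pullback} is algebraic. So either $L(t,\VV,\chi)=0$, or the Gram matrix is $\pi^{-e(t)}L(t,\VV,\chi)$ times an algebraic matrix. This proves (a).

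For (b), multiply \eqref{eq:pullback} by $\fg(\chi)^n$, and do the same for $\chi'$. The two tensors obtained are proportional, and the second is non-zero. By \eqref{eq:Eequiv} and Step 1 their ratio
\[
\frac{\fg(\chi)^nL(t,\VV,\chi)B(t,\chi')}{\fg(\chi')^nL(t,\VV,\chi')B(t,\chi)}
\]
is equivariant. By \eqref{eq:SK}, so is $B(t,\chi)/\bigl(\fg(\chi/\chi')^{2n+1}B(t,\chi')\bigr)$. Multiplying the two gives (b).
\end{proof}

Let now $\Pi$ be regular of rank $N$, with central character $\omega$, and let $\epsilon=\pm1$. We call $(t,\epsilon)$ \emph{admissible} for $\Pi$ if $t\in\Z+s_\Pi$, if $t\geq 1$ and $t\le x_{v,j}$ for all $v,j$, and if, for odd $N$,
\[
\omega_v(-1)\,\epsilon=(-1)^{t+(N-1)/2}\quad\text{for all }v\in\ba.
\]
In this case $L(t,\Pi\otimes\chi)$ is finite and non-zero for every $\chi$ of sign $\epsilon$, by \cite{JS}. Each Euler factor at $t$ is finite, non-zero and equivariant, so in statements about such values we may enlarge $\Sigma$ freely.

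\begin{prop}\label{prop:abelian}
Let $F\ne\Q$ and let $(t,\epsilon)$ be admissible for $\Pi$. If $\Pi$ is orthogonal of even rank, assume that $d$ is even. Then for characters $\chi,\chi'$ of sign $\epsilon$, the quotient
\[
\frac{L(t,\Pi\otimes\chi)}{\fg(\chi/\chi')^{\lceil N/2\rceil}L(t,\Pi\otimes\chi')}
\]
is equivariant.
\end{prop}

\begin{proof}
For $N=1$ this is \eqref{eq:SK}. If $\Pi$ is symplectic, it is cohomological and has a Shalika model. Then \cite[Theorem 7.1.2]{GR}, whose archimedean non-vanishing hypothesis is proved in \cite{Su}, states that $L(t,\Pi\otimes\chi)$ becomes equivariant after division by $\fg(\chi)^{N/2}$ and by a non-zero period. The period depends only on $\Pi$, $t$ and $\epsilon$, so it cancels in our quotient.

Let $\Pi$ be orthogonal, with $a=[N/2]\ge1$. Choose a character $\psi$ with $\psi^2=1$ such that $\psi\chi$ has sign $(-1)^{t+a}$; for odd $N$ take $\psi=\omega$. Consider the generic Arthur parameter of $\Sp_a$ given by
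\[
\Pi\otimes\psi\quad(N\text{ odd}),\qquad(\Pi\otimes\psi)\boxplus\omega\quad(N\text{ even}).
\]
From its packet take the generic member at each finite place. At each real place take the holomorphic discrete series, which has weight $\lambda_{v,j}=x_{v,j}+j$. By the multiplicity formula \cite[Theorem 1.5.2]{Ar}, the resulting representation occurs in the discrete spectrum if the product of the local characters is trivial on the global component group.

For odd $N$ that group is trivial. For even $N$ it is generated by one element, whose image in each real component group $\{\pm1\}^a$ is $(-1,\dots,-1)$. We use the same Whittaker datum at all real places. The character attached to a discrete series representation depends only on its Weyl chamber, so all real places contribute the same sign. The finite places contribute $1$, and $d$ is even. Hence the representation occurs. It is cuspidal by \cite{Wa}, being tempered at infinity.

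We obtain an eigenspace $\VV$ of degree $a$ with tempered Satake parameters and with $t\le\lambda_0-a$. Proposition \ref{prop:doubling}(b) applies to it and to $\psi\chi,\psi\chi'$. For odd $N$ we have $L(s,\VV,\psi\chi)=L(s,\Pi\otimes\chi)$, and we are done. For even $N$ there is the further factor $L(s,\omega\psi\chi)$. As $\omega$ has sign $(-1)^a$, the character $\omega\psi\chi$ has sign $(-1)^t$. By \eqref{eq:SK} this factor accounts for one of the $a+1$ Gauss sums.
\end{proof}

\section{Base change and algebraicity of special $L$-values}\label{sec:brauer}

\begin{lem}\label{lem:bc}
Let $\Pi$ be regular over $F$, and let $K_0/F$ be a finite totally real Galois extension. There is a finite totally real Galois extension $K/F$ containing $K_0$ with the following property. If $F\subset E\subset K$ and $\Gal(K/E)$ is solvable, then
\[
W_\Pi|_E\cong\bigoplus_jW_{\Pi_{E,j}}
\]
for regular representations $\Pi_{E,j}$ over $E$ of the same type as $\Pi$. Their infinitesimal characters at a place above $v$ partition that of $\Pi_v$. If $\Pi$ has odd rank there is just one summand.
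\end{lem}

\begin{proof}
We use two theorems of Patrikis and Taylor. By \cite[Theorem 2.1]{PT}, a pure, regular, totally odd, polarized compatible system over $K_0$ becomes a direct sum of cuspidal automorphic ones over a totally real or CM field $K'\supset K_0$ which is Galois over $F$. By \cite[Theorem 1.7]{PT}, the Galois representations of a polarizable regular algebraic cuspidal representation are irreducible for a set of primes $\ell$ of positive density.

Thus $W_\Pi|_{K'}=\bigoplus_jW_{\tau_j}$ with $\tau_j$ cuspidal. Let $K$ be the maximal totally real subfield of $K'$. As the Hodge-Tate weights are distinct, $W_\Pi|_{K'}$ is multiplicity free. The group $\Gal(K'/F)$ permutes the $\tau_j$. It does so transitively, because $W_\Pi$ is irreducible for some $\ell$. Now choose $\ell$ such that $W_{\tau_1}$ is irreducible. Then all $W_{\tau_j}$ are irreducible. So each irreducible constituent of $W_\Pi|_{K'}$ corresponds to a cuspidal representation.

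This property descends along a cyclic step $E''/E'$ of prime degree in a tower from $K'$ through $K$ to $E$. Indeed, let $W$ be an irreducible constituent over $E'$. If $W|_{E''}$ is reducible, then $W$ is induced from $E''$, and it corresponds to a cuspidal automorphic induction \cite[Chapter 3]{AC}. Otherwise the cuspidal representation attached to $W|_{E''}$ is Galois invariant, and so is the base change of a cuspidal $\tau$ over $E'$, again by \cite{AC}. Base change preserves infinitesimal characters, so $\tau$ has a Galois representation $W_\tau$ by \cite[Theorem A]{HLTT}. By Schur's lemma, $W$ is the twist of $W_\tau$ by a character of $\Gal(E''/E')$.

We obtain cuspidal representations $\Pi_{E,j}$ whose infinitesimal characters partition those of $\Pi$. By Chebotarev's theorem the decomposition holds for every $\ell$. The $\Pi_{E,j}$ are unitary by purity. By \cite[Lemme 4.9]{Cl}, their infinitesimal characters at the real places are stable under negation. Duality permutes the $\Pi_{E,j}$, and their infinitesimal characters are disjoint, so each one is self-dual and hence regular.

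Finally, a summand has odd rank exactly when $0$ occurs in its infinitesimal character. If $\Pi$ has odd rank, exactly one summand over $K$ has this property. The summands over $K$ are conjugate to each other, so there is only one.
\end{proof}

The next lemma is the degree zero form of Brauer's theorem, due to Deligne \cite[Proposition 1.5]{De}.

\begin{lem}\label{lem:brauer}
Every virtual character of degree zero of a finite group is an integral combination of characters $\Ind_H(\chi-1)$, with $H$ a nilpotent subgroup and $\chi$ one-dimensional.
\end{lem}

\begin{prop}\label{prop:artin}
Let $(t,\epsilon)$ be admissible for a regular $\Pi$ of rank $N$ over any totally real field $F$. Let $\rho,\rho'$ have sign $\epsilon$ and the same dimension. Then $L(s,\Pi\otimes\rho)$ is meromorphic, and it is finite and non-zero at $t$. The quotient
\[
\frac{L(t,\Pi\otimes\rho)}{\fg(\det\rho/\det\rho')^{\lceil N/2\rceil}L(t,\Pi\otimes\rho')}
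\]
is algebraic, and its square is equivariant. The quotient itself is equivariant if $d$ is even, if $\Pi$ is not orthogonal of even rank, or if $\rho=\rho'\otimes\chi$ with $\chi$ of odd order.
\end{prop}

\begin{proof}
Fix a character $\chi_0$ of sign $\epsilon$. The virtual character $\Delta=(\rho-\rho')\chi_0^{-1}$ has degree zero and factors through a totally real Galois extension $K_0/F$. We enlarge $K_0$ so that $\Gal(K_0/F)$ is not nilpotent and $K_0$ contains the auxiliary fields constructed below. Take $K$ as in Lemma \ref{lem:bc}. By Lemma \ref{lem:brauer},
\begin{equation}\label{eq:brauer}
\Delta=\sum_in_i\Ind_{E_i}^F(\chi_i-1)
\end{equation}
with $\Gal(K/E_i)$ nilpotent. In particular $E_i\ne\Q$. The $\chi_i$ have sign $+1$, and
\begin{equation}\label{eq:product}
\frac{L(s,\Pi\otimes\rho)}{L(s,\Pi\otimes\rho')}=\prod_i\prod_j\left(\frac{L(s,\Pi_{E_i,j}\otimes\chi_0\chi_i)}{L(s,\Pi_{E_i,j}\otimes\chi_0)}\right)^{n_i},
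\end{equation}
where $\chi_0$ is restricted to $E_i$. The pair $(t,\epsilon)$ is admissible for every $\Pi_{E_i,j}$. Taking $\rho'$ to be a multiple of $\chi_0$, we get the analytic statements.

Conjugating the Satake parameters and the relation \eqref{eq:brauer} shows that \eqref{eq:product} also holds with every representation replaced by its $\sigma$-conjugate. The determinant of $\Ind_{E_i}^F(\chi_i-1)$ is the restriction of $\chi_i$ to the ideles of $F$. Hence $\fg(\det\rho/\det\rho')\prod_i\fg(\chi_i)^{-n_i}$ is equivariant. At most one $\Pi_{E_i,j}$ has odd rank for each $i$, so the exponents of the Gauss sums in Proposition \ref{prop:abelian} add up to $\lceil N/2\rceil$. That proposition now gives equivariance, provided that $\Pi$ is not orthogonal of even rank, or that all degrees $[E_i:\Q]$ are even.

The degrees are even if $d$ is. They can also be made even whenever $\Delta$ is an integral combination of virtual characters of degree zero induced from extensions of even degree, by applying Lemma \ref{lem:brauer} over those extensions. We use this twice.

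First, let $F_0/F$ be a totally real biquadratic extension, with quadratic subextensions $F_1,F_2,F_3$. Then
\[
2\Delta=\sum_{i=1}^3\Ind_{F_i}^F(\Delta|_{F_i})-\Ind_{F_0}^F(\Delta|_{F_0}).
\]
So the square of the quotient is always equivariant. It has finitely many conjugates, and is therefore algebraic.

Second, let $\rho=\rho'\otimes\chi$, where $\chi\neq1$ cuts out a cyclic extension $L/F$ whose group $C$ has odd order. Choose a prime of $F$ which splits completely in $L$, and a totally positive $x\in L$ with odd valuation at exactly one prime above it. Adjoining to $L$ the square roots of the conjugates of $x$ gives a totally real extension of $F$ with group $\mathbb F_2[C]\rtimes C$. This group has the quotient $\mathbb F_2(\zeta)\rtimes C$, where a generator of $C$ acts by a root of unity $\zeta$ of order $|C|$. Let $F'$ be the field corresponding to the subgroup $C$ of this quotient. Its degree over $F$ is even. An element outside $\mathbb F_2(\zeta)$ fixes exactly one coset of $C$, while $\Delta$ vanishes on the kernel of $\chi$. Hence $\Delta=\Delta\cdot\Ind_{F'}^F1=\Ind_{F'}^F(\Delta|_{F'})$, as required.
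\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Put $\epsilon=(-1)^{m+n+l/2}$. We first check that $(m+j,\epsilon)$ is admissible for $\Pi_i$ whenever $j\in J_i$. Clearly $m+j\ge1$. Let $x$ be a positive entry of the infinitesimal character of $\Pi_{i,v}$. The sets $x+J_i$ and $-x+J_i$ are disjoint subsets of \eqref{eq:infchar}. So $x+J_i$ consists of positive numbers, and $x-j\ge\kappa_0-n\ge m$.

Suppose that $N_i$ is odd. Then \eqref{eq:infchar} contains $J_i$. If $d_i>1$, it contains $1/2$ or $1$, which contradicts $\kappa_0-n\ge1+\theta>1$. So $d_i=1$, $l$ is even, and there is only one such $i$. By (R1), each other $\Pi_{i'}$ has a central character whose $d_{i'}$-th power has sign $(-1)^{d_{i'}N_{i'}/2}$. Since $\det A_\fp=\xi(\fp)$, the central character of $\Pi_i$ has sign $(-1)^{l/2+n-(N_i-1)/2}$. This is the required parity condition.

Part (b) and the meromorphy now follow from \eqref{eq:transfer} and Proposition \ref{prop:artin}, since $\sum_id_i\lceil N_i/2\rceil=n+1-\delta$.

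For (a), choose a character $\chi$ of sign $\epsilon$ with $\chi^2\ne1$. Then $\xi\chi$ has sign $(-1)^{m+n-\delta/2}$, and $\theta<\kappa_0-n$. So Proposition \ref{prop:doubling}(a) applies to the eigenspace containing the forms $g_i$ of Lemma \ref{lem:hecke}. As $\LL(m,f,\chi)\ne0$, each $\langle g_i,g_i\rangle$ is an algebraic multiple of $\pi^{-e(m)}\LL(m,f,\chi)$. By Lemma \ref{lem:theta}, $\LL(m,f,\chi)\sim\pi^{e(m)}\langle f,f\rangle$. Proposition \ref{prop:artin}, with $\rho'=\chi^{\oplus r}$, gives $\LL(m,f,\rho)\sim\LL(m,f,\chi)^r$. This proves the assertion at $m$.

For the point $1-m$, let $\Pi=\Pi_i$ and $t=m+j$. Let $L^*(s,\Pi\otimes\rho)$ be the Euler product over all finite primes, defined by means of the local parameters. By (R2) and the inductivity of Euler factors, \eqref{eq:product} holds for $L^*$. Take $\rho'=\chi_0^{\oplus r}$ there and apply the functional equations of the cuspidal factors. Their $\varepsilon$-factors at $t$ are algebraic, so
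\[
L^*(1-t,\Pi\otimes\rho)\sim\left(\frac{L_\infty(t,\Pi\otimes\chi_0)}{L_\infty(1-t,\Pi\otimes\chi_0)}\right)^{r}L^*(t,\Pi\otimes\bar\rho).
\]
By (R1), the quotient of gamma factors is $\sim\pi^{d[N_i/2](1-2t)}$, with an extra factor $\pi^{-dt}$ if $N_i$ is odd. The product of these powers over all $i,j$ is $\pi^{e(1-m)-e(m)}$. Removing the Euler factors at $\Sigma$ multiplies the value at $1-t$ by an algebraic number. This completes the proof.
\end{proof}

\section{The field generated by a special $L$-value}

Let $f,m,\rho$ be as in Theorem \ref{thm:alg}. Fix a finite set $T$ of rational primes, none of which lies below a prime in $\Sigma$. In this section we also omit the Euler factors above $T$, and we write
\[
\LL(s+m,f,\rho)=\sum_{\nu\ge1}c(\nu)\nu^{-s}.
\]
Let $\Q(f,\rho)$ be the number field generated by the $c(\nu)$. Let $X$ be the group of Dirichlet characters of odd order which are unramified outside $T$. We twist by $\chi\in X$ through the norm map. Here $\fg(\chi)$ denotes the Gauss sum of the Dirichlet character itself. With $M=(n+1-\delta)dr$, put
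\[
A(\chi)=\frac{\LL(m,f,\rho\otimes\chi)}{\fg(\chi)^M\,(\pi^{e(m)}\langle f,f\rangle)^r}\in\Qb^\times.
\]

\begin{thm}\label{thm:field}
Assume that $m>1+\theta$. Then for all but finitely many $\chi\in X$,
\[
\Q(A(\chi))=\Q(A(1))\cdot\Q(f,\rho)\cdot\Q(\chi).
\]
\end{thm}

By \eqref{eq:jacobi-euler}, this has the following consequence.

\begin{cor}
Let $F=\Q$, let $\rho$ be a trivial or quadratic character, and let $m>1+\theta$. For all but finitely many $\chi\in X$, the field $\Q(A(\chi))$ contains the values of $\chi$ and all the eigenvalues $a_f(p^j)$ with $p\notin\Sigma\cup T$.
\end{cor}

We need some elementary facts. Let $\Gamma$ be the group of positive rational numbers prime to $T$. For an open subgroup $U\subset\widehat\Z^\times$ let $du$ be its Haar measure of total mass one.

\begin{lem}\label{lem:elem}
\begin{enumerate}
\item[(a)] If $1\ne x\in\Gamma$, there are only finitely many $\chi\in X$ for which $\chi(x)$ has order below a given bound.
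\item[(b)] For a root of unity $\zeta$, the mean $\int_U\zeta^udu$ tends to $0$ as the order of $\zeta$ tends to infinity.
\item[(c)] Let $\chi$ be primitive modulo $q$, and let $p^{2a}\mid q$ with $a\geq1$. There is an integer $c$ prime to $p$ such that $\fg(\chi^u\varphi)=\varphi(cu)\fg(\chi^u)$ for all $u\in\widehat\Z^\times$ and all characters $\varphi$ modulo $p^a$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because every non-trivial power of $x$ topologically generates an open subgroup of $\prod_{p\in T}\Z_p^\times$.

For (b) we may assume that $U$ is a product over the primes, so that the mean is a product of local means. Each local mean vanishes if the $p$-part of $\zeta$ has large order. For almost all $p$, it has absolute value at most $1/(p-1)$ as soon as that part is non-trivial.

For (c), define $c$ by $\chi(1+zq/p^a)=e^{-2\pi icz/p^a}$. In the Gauss sum of $\chi\varphi$, replace the variable $x$ by $x(1+zq/p^a)$ and average over $z$. Only the terms with $x\equiv c\pmod{p^a}$ remain. Replacing $\chi$ by $\chi^u$ replaces $c$ by $cu$.
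\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
Put $D(\chi)=\sum_\nu c(\nu)\chi(\nu)$ and $D^\sigma(\chi)=\sum_\nu\sigma(c(\nu))\chi(\nu)$. These are the absolutely convergent series for $\LL(m,f,\rho\otimes\chi)$ and $\LL(m,\sg f,\sg\rho\otimes\chi)$. By Theorem \ref{thm:alg}(b), case (iii), and \eqref{eq:gauss},
\begin{equation}\label{eq:recip}
\sigma(A(\chi))=\sigma(A(1))\,\frac{D^\sigma(\sg\chi)}{\fg(\sg\chi)^MD^\sigma(1)}.
\end{equation}
This shows that $A(\chi)$ lies in the compositum in the theorem.

Suppose that the reverse inclusion fails for infinitely many distinct $\chi_j$. Choose $\sigma_j\in\Aut(\C)$ which fixes $A(\chi_j)$ but not the compositum, and put $h_j=u_{\sigma_j}$. Let $L$ be a Galois number field containing $A(1)$ and $\Q(f,\rho)$. Passing to a subsequence, we may assume that all $\sigma_j$ agree on $L$ with a fixed $\sigma$. The elements $u_{\sigma'}$ with $\sigma'\in\Aut(\C/L)$ form an open subgroup $U$ of $\widehat\Z^\times$. Applying such $\sigma'$ to the equation $\sigma_j(A(\chi_j))=A(\chi_j)$ and using \eqref{eq:recip}, we obtain
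\begin{equation}\label{eq:orbit}
\frac{D^\sigma(\chi_j^{h_ju})}{\fg(\chi_j^{h_ju})^M}=C\,\frac{D(\chi_j^u)}{\fg(\chi_j^u)^M}\qquad(u\in U),
\end{equation}
with $C\ne0$ independent of $j$ and $u$.

\emph{Step 1: an identity between absolute values.}
The logarithm of the Euler product is
\[
\log D(\chi)=\sum_{x>1}\beta(x)\chi(x),
\]
where $x$ runs over the prime powers in $\Gamma$. Extend $\beta$ to $\Gamma$ by $\beta(1/x)=\overline{\beta(x)}$, and by zero elsewhere. Then $\sum_x|\beta(x)|<\infty$. Define $\beta'$ in the same way from $D^\sigma$. The two Gauss sums in \eqref{eq:orbit} have the same absolute value, so
\begin{equation}\label{eq:abs}
\sum_{y\in\Gamma}\beta'(y)\chi_j(y)^{h_ju}=\log|C|^2+\sum_{x\in\Gamma}\beta(x)\chi_j(x)^u.
\end{equation}
If the Euler factor at a rational prime $p$ is non-trivial, then $\beta(p^i)=i^{-1}\sum_\alpha\alpha^i$, where $\alpha$ runs over the inverse roots of that factor. By purity the largest $|\alpha|$ is $p^{\theta-m}$. Hence, whenever $\beta(x)\neq0$,
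\begin{equation}\label{eq:growth}
\limsup_{i\to\infty}|\beta(x^i)|^{1/i}=\max(x,1/x)^{\theta-m}.
\end{equation}
The same holds for $\beta'$.

\emph{Step 2: the exponents $h_j$ are essentially $\pm1$.}
By a diagonal argument we may assume that, for each pair $x,y\in\Gamma$, the order of $\chi_j(y)^{h_j}/\chi_j(x)$ either stays bounded or tends to infinity. In the first case we say that $x$ is linked to $y$. Then $x^i$ is linked to $y^i$ for all $i$. By Lemma \ref{lem:elem}(a), each $x$ is linked to at most one $y$, and conversely.

Fix $x\ne1$. Multiply \eqref{eq:abs} by $\chi_j(x)^{-u}$, integrate over $U$, and let $j\to\infty$. By Lemma \ref{lem:elem}(b) and dominated convergence, the right side tends to $\beta(x)$, while on the left only a linked $y$ can contribute. So if $\beta(x)\ne0$, then $x$ is linked to some $y$, and $|\beta(x)|\le|\beta'(y)|$. Exchanging the roles of the two sides, we find that $|\beta(x)|=|\beta'(y)|$ for every linked pair.

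Now take any $x$ with $\beta(x)\ne0$, linked to $y$. Then $|\beta(x^i)|=|\beta'(y^i)|$ for all $i$, and \eqref{eq:growth} gives $y=x^\varepsilon$ with $\varepsilon=\pm1$. By Lemma \ref{lem:elem}(a), the characters $\chi_j^{h_j-\varepsilon}$ lie in a finite set. After passing to a subsequence we have $\chi_j^{h_j}=\chi_j^\varepsilon\psi$ with a fixed $\psi\in X$. We shrink $U$ so that $\psi^u=\psi$ for all $u\in U$.

\emph{Step 3: the action on the coefficients.}
Repeating the limit in Step 2 now gives the exact relation
\[
\beta'(x)\psi(x)=\beta(x^\varepsilon)\qquad(x\in\Gamma).
\]
Hence $\sigma(c(\nu))\psi(\nu)$ equals $c(\nu)$ for all $\nu$ if $\varepsilon=1$, and $\overline{c(\nu)}$ for all $\nu$ if $\varepsilon=-1$.

The series $\sum c(\nu)\nu^{-s}$ is the partial $L$-function of a semisimple $\ell$-adic representation of $\Gal(\Qb/\Q)$, namely the induction from $F$ of a sum of Tate twists of the $W_{\Pi_i}\otimes\rho$. For $\ell\notin T$ this representation is unramified at $T$. The same is true for every conjugate series. By Chebotarev's theorem, twisting by $\psi$ takes one such representation to another. So $\psi$ is unramified at $T$, which means that $\psi=1$.

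If $\varepsilon=1$, then $\sigma_j$ fixes $\chi_j$ and all the $c(\nu)$. By \eqref{eq:recip} it fixes $A(1)$ as well, contrary to its choice.

\emph{Step 4: complex conjugation is impossible.}
Let $\varepsilon=-1$. The characters in $X$ are even, so $\fg(\chi^{-1})=\overline{\fg(\chi)}$. Thus \eqref{eq:orbit} becomes
\begin{equation}\label{eq:conj}
\left(\frac{\fg(\chi_j^u)}{\overline{\fg(\chi_j^u)}}\right)^{M}=C\,\frac{D(\chi_j^u)}{\overline{D(\chi_j^u)}}\qquad(u\in U).
\end{equation}
We may assume that, for some $p\in T$, the power of $p$ in the conductor of $\chi_j$ tends to infinity. By the pigeonhole principle there are infinitely many characters $\varphi$ of $p$-power order and conductor with
\[
\sum_{x>1}|\beta(x)|\,|\varphi(x)-1|<\tfrac12.
\]
Fix one for which $\varphi^{2M}$ is non-trivial on $U$.

For large $j$ we have $\varphi=\chi_j^{b_j}$, where $b_j\in\Z_p\subset\widehat\Z$ and $b_j\to0$. Hence $\chi_j^u\varphi=\chi_j^{u+b_j}$ with $u+b_j\in U$. Divide \eqref{eq:conj} at $u+b_j$ by the same equation at $u$. By Lemma \ref{lem:elem}(c), for large $j$ there is a $c$ such that
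\[
\varphi(cu)^{2M}=\exp\Bigl(2i\,\Im\sum_{x>1}\beta(x)\chi_j(x)^u(\varphi(x)-1)\Bigr)\qquad(u\in U).
\]
The right side has argument less than $1$ in absolute value, so its real part is positive. The left side has mean value $0$ over $U$. This contradiction proves the theorem.
\end{proof}

\end{document}
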